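# Linear and nonlinear stability of singular vortices in a Lee-Huang-Yang superfluid pulled to the center

Claude

*Autonomous unpublished manuscript*

**Abstract.** The quartic Lee-Huang-Yang repulsion arrests the two-dimensional quantum collapse in the potential $-U_0/r^2$ and supports localized singular vortices of any topological charge $m$. Their stability has been inferred from the criterion $U_0\ge(7/9)(3m^2-1)$, which rests on a local analysis at the center and on numerical results for $m=1,2$. We develop a rigorous theory for finite-energy perturbations and all $m$. The exact boundary of linear stability is found in closed form, and it lies below the above criterion. Nonlinear stability for all times is proved whenever $m$ is smaller than a critical charge, given by a variational formula. For $m=1$, this covers the entire linear-stability region, $U_0>350/351$. For large $m$, the critical strength of the potential grows as $m^3$, with a coefficient determined by the Landau velocity of the condensate's edge. Between the two boundaries the vortices are saddle points of the energy, which arbitrarily weak damping destabilizes.

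**Keywords:** quantum droplet; Lee-Huang-Yang correction; singular vortex; quantum collapse; orbital stability

**The list of acronyms**

2D, 3D: two- and three-dimensional; BdG: Bogoliubov-de Gennes (equations); GPE: Gross-Pitaevskii equation; GS: ground state; LHY: Lee-Huang-Yang; MF: mean field; QD: quantum droplet

## I. Introduction

Quantum fluctuations add the repulsive LHY term [1] to the MF description of a Bose-Einstein condensate. In binary mixtures this term stabilizes QDs [2], which have been observed in quasi-2D and 3D geometries [3]. The review by Luo, Pang, Liu, Li, and Malomed [4] singles out stable vortex states as a principal prediction of the theory. These are vortex QDs in free space [5], and singular 2D vortices held by an inverse-square potential.

States of the latter type were introduced for the quintic nonlinearity in Ref. [6], and for the LHY one by Shamriz, Chen, and Malomed [7]. The stability condition reported in Refs. [4,7] is

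$$U_0\ge \tfrac79\,(3m^2-1). \tag{1}$$

It was obtained from the exponents of BdG modes at $r\to0$ and supported numerically for $m=1,2$. The same condition was later applied to vortices on a flat background [8]. Recent works on the inverse-square problem [9] address other aspects of it. To our knowledge, no proof of stability of these vortices, linear or nonlinear, has been published.

The objective of this article is to give such proofs for every $m$. Two features make the problem nonstandard. The energy of the vortex is infinite. In addition, a local analysis at the center misses the dilute edge, where the flow may exceed the Landau velocity.

We use several established ideas: the energy method [10], renormalization of the energy of a vortex [11], positivity of the BdG energy in a rotating frame [12], and the boundary-layer theory of surface modes [13]. Singular stationary profiles in this potential have also been studied in the mathematical literature [14]. The main new ingredient is a set of Hardy-type inequalities built from the exact profile, which hold uniformly in $U_0$.

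The model and the results are formulated in Section II. Section III derives the inequalities. Linear and nonlinear stability are addressed in Sections IV and V, and the critical charge is estimated in Section VI. Section VII concludes the article.

## II. The model and main results

### A. Formulation of the problem

As in Ref. [4], we consider the case in which the MF interactions cancel:

$$i\psi_t=-\nabla^2\psi-U_0r^{-2}\psi+|\psi|^3\psi. \tag{2}$$

The factors $1/2$ of Refs. [4,7] are removed by rescaling $t$ and $\psi$, which does not affect $U_0$. Scale invariance fixes the negative chemical potential to be $-1$. The stationary states are then $\psi=e^{it}\phi$, with $\phi=u(r)e^{im\theta}$ and $m\ge0$. Here

$$u\simeq A^{1/3}r^{-2/3}\ \ (r\to0),\qquad A\equiv U+\tfrac49>0,\qquad U\equiv U_0-m^2 .$$

Perturbed states are looked for as $\psi=e^{it+i\alpha(t)}(\phi+\eta)$. The perturbation belongs to the space $X$ defined by

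$$\|\eta\|_X^2=\int\left[|\nabla\eta|^2+(1+r^{-2})|\eta|^2\right]d^2r<\infty. \tag{3}$$

No symmetry is imposed on $\eta$. Subtracting the divergent contribution of $\phi$ from the sum of the Hamiltonian and the norm $N=\int|\psi|^2d^2r$ leaves the finite functional

$$E(\eta)=\int\Big\{|\nabla\eta|^2+\Big(1-\frac{U_0}{r^2}\Big)|\eta|^2+\frac25\Big[|\phi+\eta|^5-u^5-5u^3\,\mathrm{Re}(\phi^*\eta)\Big]\Big\}d^2r. \tag{4}$$

Its quadratic part is denoted $Q(\eta)$.

By a *solution* we mean a function of the above form with continuous $\alpha$ and with $\eta$ weakly continuous in $X$. It must obey Eq. (2) in the sense of distributions at $r>0$, conserve $N$, and satisfy $E(\eta(t))\le E(\eta(0))$.

We set $x=\ln r$ and define

$$L_-=-\partial_x^2+r^2-U+r^2u^3,\qquad L_+=L_-+3r^2u^3 .$$

Notation $L[f]$ stands for the quadratic form of operator $L$ in $L^2(dx)$, and operator inequalities refer to these forms. The *critical charge* is

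$$M(A)=\inf\frac{L_+[P]+L_-[R]+l^2\int(P^2+R^2)\,dx}{4l\int PR\,dx}. \tag{5}$$

The infimum is taken over integers $l\ge1$ and real compactly supported $P,R$ with $\int PR\,dx>0$.

### B. The stability boundaries

**Result 1 (linear stability).** For $m\ge1$, define

$$U_{\rm lin}(m)=m^2-\frac49+\frac13\max_{l=1,2,\dots}\left[\frac{4m^2l^2}{l^2+4/9}-l^2-\frac49\right]. \tag{6}$$

(a) If $U_0>U_{\rm lin}$, the linearized dynamics conserves a quadratic form equivalent to $\|\eta\|_X^2$. Hence $\|\eta(t)\|_X\le C\|\eta(0)\|_X$ at all times.

(b) If $U_0<U_{\rm lin}$, there is an azimuthal channel in which the BdG equations have eigenmodes with arbitrarily large growth rates. This is true for every boundary condition at $r=0$ that conserves the Bogoliubov norm.

**Result 2 (nonlinear stability).**

(a) If $m<M(A)$, each input with sufficiently small $\|\eta(0)\|_X$ generates a global solution. Every solution with this input obeys $\|\eta(t)\|_X\le C\|\eta(0)\|_X$ at all times.

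(b) If $m>M(A)$, the vortex is not a local minimum of $E$ at fixed $N$. If also $U_0>U_{\rm lin}$, arbitrarily weak damping makes the linearized dynamics exponentially unstable.

**Result 3 (the critical charge).** The condition $m<M(A)$ holds

- for $m=0$ at all $U_0>-4/9$;
- for $m=1$ at all $U_0>U_{\rm lin}(1)=350/351$;
- for every $m$ at $U_0>m^2+(16/3)m^3$.

Furthermore,

$$M(A)=\left[v_c+o(1)\right](2A)^{1/3}\qquad(A\to\infty). \tag{7}$$

The constant $v_c\ge(3/32)^{1/3}$ is the Landau velocity of the edge layer, defined in Section VI C. Thus, for large $m$, the vortex turns from a saddle into a nonlinearly stable energy minimum at $U_0\simeq m^3/(2v_c^3)$.

### C. Comparison with the earlier criterion

| $m$ | Eq. (1) | $U_{\rm lin}$ | critical $l$ |
|---|---|---|---|
| 1 | $14/9\approx1.56$ | $350/351\approx0.997$ | 1 |
| 2 | $77/9\approx8.56$ | $928/135\approx6.87$ | 2 |
| 3 | $182/9\approx20.2$ | $2413/135\approx17.9$ | 2 |

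With $s=l^2+4/9$, the bracket in Eq. (6) equals $4m^2-s-16m^2/(9s)\le4m^2-8m/3$. Therefore $U_{\rm lin}$ is lower than the value in Eq. (1) by at least $8m/9-1/3$.

The difference has a simple origin. Near the center, BdG modes behave as $\eta\sim r^{\pm\nu}$. Equation (1) marks the point at which the smaller exponent $\nu$, for $l=1$, passes through $2/3$. Just below that point, both $r^{\nu}$ and $r^{-\nu}$ are less singular than $\phi$. The rule $\eta/\phi\to0$, adopted in Ref. [7], then no longer determines the dynamics. The mode $r^{-\nu}$ has divergent kinetic energy, however, and is excluded by Eq. (3).

Reference [7] found numerical instability at $m=1$, $U_0=1.53$, where Results 1–3 rule out the growth of finite-energy perturbations. We attribute that finding to the treatment of the center in the discretized model, although we have not examined the computation. Our statements concern the singular equation itself, and a regularized core may have instabilities of its own.

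## III. Analytical considerations

### A. The stationary profile

Primes denote $d/dx$. We use the notation

$$y=r^2,\quad g=yu^3,\quad D=A-g,\quad k=-u'/u,$$

$$\kappa=k-\tfrac23,\quad z=\kappa',\quad S=\kappa^2+\tfrac43\kappa .$$

The stationary equation is $u''=(y-U+g)u$. It implies

$$g'=-3g\kappa,\qquad y-D=S-z,\qquad z'=2kz+3g\kappa-2y. \tag{8}$$

*Existence.* The function $\chi=r^{2/3}u$ obeys $\chi''-\frac43\chi'=(y-A+\chi^3)\chi$. The constant $A^{1/3}$ is a supersolution. With $h=(y/A)^{2/3}$, the function $A^{1/3}\max(1-h,0)$ is a subsolution, because $h''=\frac43h'$ and $A-A(1-h)^3\ge Ah\ge y$ for $h\le1$. A positive solution lies between them, so that

$$0\le D\le3A^{1/3}r^{4/3}. \tag{9}$$

At large $r$ this solution has $u\sim r^{-1/2}e^{-r}$ and $k\sim r$.

*Uniqueness and monotonicity.* Let $\tilde u>0$ be a decaying solution of $\tilde u''=(ay-U+y\tilde u^3)\tilde u$, with $a\ge1$ and $f\equiv\tilde u/u\to1$ at $r\to0$. Then

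$$(u^2f')'=u^2f\left[(a-1)y+g(f^3-1)\right].$$

If $f>1$ somewhere, there is a point with $f>1$ and $f'>0$. Beyond that point $u^2f'$ increases, which contradicts its decay at infinity. Hence $\tilde u\le u$.

The choice $a=1$ proves uniqueness. The choice $\tilde u=e^{2x_0/3}u(x+x_0)$, with $x_0>0$, proves $\kappa\ge0$. At a zero of $\kappa$ one would have $z=0$ and $z'=-2y<0$, which is impossible. Thus $\kappa>0$.

*A lower bound for $z$.* We show that $z>\kappa$. Equation (8) gives

$$\left[u^2e^x(z-\kappa)\right]'=u^2e^x\kappa n,\qquad n\equiv2k-1+3g-2y/\kappa. \tag{10}$$

Wherever $z\le\kappa$, one has $y=S+D-z>\kappa^2$, and therefore

$$n'=2z-9g\kappa-\frac{4y}{\kappa}+\frac{2yz}{\kappa^2}\le2\kappa-\frac{2y}{\kappa}<0 .$$

Suppose that $z\le\kappa$ at some point $x_0$.

If $n(x_0)\le0$, both $z-\kappa$ and $n$ stay negative for $x>x_0$. Then $u^2e^x(z-\kappa)$ is negative and decreasing. This contradicts $z-\kappa\ge-y$ and the exponential decay of $u$.

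If $n(x_0)>0$, the inequalities $z\le\kappa$ and $n>0$ persist for all $x<x_0$. Then $\kappa\ge ce^x$, and $D=\int_{-\infty}^x3g\kappa\,dx\ge c'r$ near the origin. This contradicts Eq. (9).

Thus $z>\kappa$, and $\int_{-\infty}^x\kappa\,dx\le\kappa$. Consequently,

$$D/A\le\Theta\equiv1-e^{-3\kappa}. \tag{11}$$

*An upper bound for $z$.* Let $V=y-U+g=k^2-z$ and $f=e^{-\Lambda(x-x_0)}$, with $\Lambda>1$. Integration by parts gives

$$\int_{x_0}^\infty(f'^2+Vf^2)\,dx=k(x_0)+\int_{x_0}^\infty(f'+kf)^2dx\ge k(x_0).$$

Since $g$ decreases, $V(x)\le V(x_0)+y(x)-y(x_0)$. Evaluation of the integrals yields $z\le(\Lambda-k)^2+y/(\Lambda-1)$ at $x_0$. Eliminating $y$ by means of Eq. (8), we obtain, at every point,

$$\Lambda z\le S+D+(\Lambda-1)(\Lambda-k)^2\qquad\text{for all }\Lambda\ge1. \tag{12}$$

### B. Three inequalities of the Hardy type

The following inequalities hold for all $A>0$ and $0\le\omega\le1$:

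$$T\equiv-\partial_x^2+y-D\ \ge\ \tfrac59\Theta+\tfrac{13}{162}\Theta^2, \tag{13}$$

$$-\partial_x^2+(1+\omega)(y-D)+\tfrac25\omega^2D\ \ge\ 0, \tag{14}$$

$$-\partial_x^2+2(y-D)+\Big(\frac16-\frac{64}{81A}\Big)D\ \ge\ 0. \tag{15}$$

Note that $L_-=T+4/9$. All three are derived from $-\partial_x^2\ge\lambda'-\lambda^2$, which is the expanded form of $\int|f'+\lambda f|^2dx\ge0$.

To prove Eq. (13), take $\lambda=\kappa+\Theta/9$. Using Eq. (8) and $z>\kappa$, one finds

$$T\ge\tfrac43\kappa+\tfrac13(1-\Theta)z-\tfrac29\kappa\Theta-\tfrac1{81}\Theta^2\ge\tfrac53\kappa\left(1-\tfrac13\Theta\right)-\tfrac1{81}\Theta^2 .$$

The expansion of $3\kappa(1-\Theta/3)$ in powers of $\Theta$ begins with $\Theta+\Theta^2/6$, and all its coefficients are positive. This gives Eq. (13).

For the other two inequalities, fix $p>1$ and $\varepsilon>0$. Set $\kappa_1=(p-1)/\varepsilon$ and $\Lambda=1+\min(\kappa,\kappa_1)$. Define $\lambda(\kappa)$ by $\lambda(0)=0$ and $d\lambda/d\kappa=p+\varepsilon-\varepsilon\Lambda$. Equations (8) and (12) give

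$$-\partial_x^2+(p+\varepsilon)(y-D)+\varepsilon D\ge(p+\varepsilon)S-\lambda^2-\varepsilon(\Lambda z-D)\ge\rho(\kappa),$$

where $\rho=pS-\lambda^2-\varepsilon(\Lambda-1)(\Lambda-k)^2$.

At $\kappa\ge\kappa_1$, the function $\rho$ is linear, with positive slope $4p/3+(p-1)(\kappa_1+2/3)$. It is therefore sufficient to bound it from below at $\kappa\le\kappa_1$, where

$$\rho=pS-\left(p\kappa-\tfrac12\varepsilon\kappa^2\right)^2-\tfrac19\varepsilon\kappa. \tag{16}$$

To prove Eq. (14) for $\omega>0$, take $\varepsilon=2\omega^2/5$ and $p=1+\omega-\varepsilon$. Since $\varepsilon\kappa\le p$, one has $(p-\varepsilon\kappa/2)^2\le p^2-3p\varepsilon\kappa/4$. Together with $(p-1)^2\le5\varepsilon/2$, this yields

$$\frac\rho\kappa\ge\frac{4p}3-\frac\varepsilon9-p\kappa\Big(p-1-\frac34\varepsilon\kappa\Big)\ge\frac{4p}3-\frac\varepsilon9-\frac{p(p-1)^2}{3\varepsilon}\ge\frac p2-\frac\varepsilon9>0 .$$

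To prove Eq. (15), take $p=11/6$ and $\varepsilon=1/6$, so that $\kappa_1=5$. By Eq. (11), it is enough to show that $\rho\ge\frac{64}{81}\Theta$. Equation (16) becomes

$$\rho=\tfrac{131}{54}\kappa-\tfrac{55}{36}\kappa^2+\tfrac{11}{36}\kappa^3-\tfrac1{144}\kappa^4 .$$

At $\kappa\le1/2$, one has $\Theta\le3\kappa-\frac94\kappa^2$, hence $\frac{64}{81}\Theta\le\frac{128}{54}\kappa-\frac{64}{36}\kappa^2\le\rho$. At $1/2\le\kappa\le5$, the claim follows from

$$144\rho=\left(\kappa-\tfrac52\right)^2\left(39\kappa-\kappa^2-\tfrac{75}4\right)+\tfrac{71}6\kappa+\tfrac{1875}{16}>144\cdot\tfrac{64}{81}.$$

### C. Azimuthal channels

For $l\ge1$, set $\eta=e^{im\theta}(f_+e^{il\theta}+f_-^*e^{-il\theta})$ and $F=(f_+,f_-)^T$. With $s=l^2+4/9$ and $B=2ml$, the BdG equations read

$$iy\sigma_3\,\partial_tF=(-\partial_x^2+\mathbf V)F,\qquad \mathbf V=s+y-D+B\sigma_3+\tfrac32g\begin{pmatrix}1&1\\1&1\end{pmatrix}, \tag{17}$$

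where $\sigma_3=\mathrm{diag}(1,-1)$. They conserve the energy and the Bogoliubov norm of the channel,

$$Q_l=\int(|F'|^2+F^\dagger\mathbf VF)\,dx,\qquad J_l=\int y\,F^\dagger\sigma_3F\,dx .$$

The axisymmetric part, $\eta=e^{im\theta}f$, has energy $Q_0=L_+[\mathrm{Re}f]+L_-[\mathrm{Im}f]$. It is conserved too. Indeed, the linearized equation contains the extra term $\dot\alpha\phi$, whose contribution to $dQ_0/dt$ is proportional to the time derivative of the linearized norm, $\mathrm{Re}\int\phi^*\eta\,d^2r$, and hence vanishes. The full form is $Q=2\pi\sum_{l\ge0}Q_l$.

At fixed $A$, the charge enters only through $B$, so $m$ may be treated as a real parameter. The substitution $P=(f_++f_-)/\sqrt2$, $R=(f_--f_+)/\sqrt2$ shows that all $Q_l$ are nonnegative exactly when $m\le M(A)$.

Let $Q_l^0$ be $Q_l$ with $B=0$. The two bounds $T\ge0$ and $T\ge-\partial_x^2+y-A$ imply $T+s\ge c(-\partial_x^2+y+s)$, with $c>0$ depending only on $A$. Hence

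$$\sum_{l\ge0}Q_l^0\ge c\,\|\eta\|_X^2. \tag{18}$$

Finally, the limit of $\mathbf V$ at the center is

$$\mathbf V_0=\begin{pmatrix}a_+&a_0\\a_0&a_-\end{pmatrix},\qquad a_0=\tfrac32A,\qquad a_\pm=s\pm B+a_0 .$$

Its trace is positive, and $\det\mathbf V_0=s(s+3A)-B^2$. The condition $U_0>U_{\rm lin}(m)$ is equivalent to

$$m<m_1(A)\equiv\min_{l\ge1}\frac{\sqrt{s(s+3A)}}{2l}. \tag{19}$$

## IV. Linear stability

### A. Stable vortices

In general, $Q_l$ is not positive. We show that it becomes nonnegative in a rotating frame chosen separately for each channel. Let $m\le m_1$, so that $\mathbf V_0\ge0$ for all $l$. For any $\omega$, there is the identity

$$\mathbf V-\omega y\sigma_3=\frac gA\mathbf V_0+(1-\omega\sigma_3)(y-D)+D\begin{pmatrix}d_+&0\\0&d_-\end{pmatrix}, \tag{20}$$

$$d_\pm=\frac{s\pm(B-\omega A)}A .$$

The first term in Eq. (20) is nonnegative, and the others are diagonal. We choose

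$$\omega=\omega_l\equiv\min\{1,\ (s+B)/A\}.$$

Then $d_+\ge0$, and the operator acting on $f_+$ is bounded from below by $(1-\omega)T\ge0$. There are two cases for $f_-$.

If $\omega<1$, then $B=\omega A-s$ and $d_-=2s/A$. The inequality $B^2\le s(s+3A)$ becomes $\omega^2A\le(3+2\omega)s$. Hence $d_-\ge2\omega^2/5$, and Eq. (14) applies.

If $\omega=1$, then $Ad_-=(l-m)^2+A+4/9-m^2$. The inequality $\det\mathbf V_0\ge0$ for the particular channel $l=2$ reads $m^2\le5A/6+100/81$. Hence $Ad_-\ge A/6-64/81$, and Eq. (15) applies.

Thus $Q_l-\omega_lJ_l\ge0$ for all $l\ge1$.

Now let $m=\tau m_1$ with $\tau<1$, and take $\omega_l$ corresponding to $m_1$. The form $Q_l-\omega J_l$ is affine in $(m,\omega)$. Therefore

$$Q_0+\sum_{l\ge1}(Q_l-\tau\omega_lJ_l)\ge(1-\tau)\sum_{l\ge0}Q_l^0\ge c(1-\tau)\|\eta\|_X^2. \tag{21}$$

The left-hand side is conserved. It does not exceed $C\|\eta\|_X^2$, because $0\le\omega_l\le1$. This proves Result 1(a).

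### B. Unstable vortices

Let $U_0<U_{\rm lin}$, and let $l$ be the *largest* index with $\det\mathbf V_0<0$. Then $l<2m$. Denote the eigenvalues of $\mathbf V_0$ by $\nu^2$ and $-\beta^2$, with $\nu,\beta>0$.

By Eq. (9), modes $F\propto e^{-i\omega t}$ behave at the center as $r^{\pm\nu}$ or $r^{\pm i\beta}$. The first of the singular options, $r^{-\nu}$, is not normalizable, since $\nu^2\ge a_+>1$. The remaining solutions have the form $F\simeq(c_+r^{i\beta}+c_-r^{-i\beta})\mathbf e$, where $\mathbf e$ is a unit eigenvector. The flux of $J_l$ through the origin is proportional to $|c_+|^2-|c_-|^2$. As in the scalar fall to the center [15], the conservative boundary conditions are therefore

$$c_+=e^{i\alpha_0}c_-,\qquad\alpha_0\ \text{real}. \tag{22}$$

At large $|\omega|$, the eigenvalue problem reduces to the scale-invariant one,

$$-F''+\mathbf V_0F=\zeta\sigma_3F,\qquad\zeta=\omega y. \tag{23}$$

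We solve this problem first.

*Step 1. At $\omega=\pm1$, the exponentially decaying solution of Eq. (23) contains $r^{-\nu}$.*

For $\omega=1$, define $n_\pm(\tau)=(1\pm e^{-2\tau})^{-1}$ and look for the solution as

$$F=K_0(r)\begin{pmatrix}0\\1\end{pmatrix}+\int_0^\infty K_0(re^\tau)\begin{pmatrix}n_+Y_+\\n_-Y_-\end{pmatrix}d\tau. \tag{24}$$

The modified Bessel function $K_0(re^\tau)$ obeys $\partial_x^2K_0=\partial_\tau^2K_0=ye^{2\tau}K_0$. Integration by parts shows that Eq. (23) holds if

$$\ddot Y=\mathbf V_0\,\mathrm{diag}(n_+,n_-)\,Y,\qquad Y(0)=0,\qquad\dot Y(0)=(a_0,a_-)^T,$$

where dots stand for $d/d\tau$. This initial-value problem has a regular solution. In terms of $Z=a_0Y_--a_-Y_+$, it reads

$$\ddot Y_+=HY_++n_-Z,\qquad\ddot Z=|\det\mathbf V_0|\,n_+Y_+,$$

with $H=a_+n_++a_-n_-$ and $Z(0)=\dot Z(0)=0$.

The operator $-\partial_\tau^2+H$ is nonnegative on the half-line with the Dirichlet condition. This is obvious if $a_-\ge0$, so suppose that $a_-<0$. The channel $l+1$ has $\mathbf V_0\ge0$, and its entry $a_-$ differs from the present one by $2(l-m)+1$. Hence $l\ge m$, $|a_-|\le2m-1$, and $a_+\ge4m^2-|a_-|$. We use $n_+\ge1/2$, $n_-\le1+1/(2\tau)$, and the hydrogen bound $-\partial_\tau^2-b/\tau\ge-b^2/4$ to get

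$$-\partial_\tau^2+H\ge2m^2-\tfrac32(2m-1)-\tfrac1{16}(2m-1)^2>0 .$$

If $Y_+$ had a first zero at $\tau_1>0$, then $Z>0$ on $(0,\tau_1]$. This would give

$$\int_0^{\tau_1}(\dot Y_+^2+HY_+^2)\,d\tau=-\int_0^{\tau_1}n_-ZY_+\,d\tau<0,$$

a contradiction. Thus $Y_+>0$, and $Z$ is convex and unbounded.

As $n_\pm\to1$ exponentially, an unbounded $Y$ must grow as $e^{\nu\tau}$. Equation (24) then gives $F\sim r^{-\nu}$ at $r\to0$, with a nonzero coefficient.

For $\omega=-1$, the two components are interchanged. In that case $H=a_-n_++a_+n_-\ge(a_++a_-)n_+>0$, and the same argument applies.

*Step 2. Eigenvalues of Eq. (23).*

In the sector $0\le\arg\zeta\le\pi$, there are solutions with asymptotic forms [16]

$$F_+\simeq\zeta^{-1/4}e^{i\sqrt\zeta}(1,0)^T,\qquad F_-\simeq\zeta^{-1/4}e^{-\sqrt\zeta}(0,1)^T .$$

Both decay in the interior of the sector. By Step 1, the combination $F=b_+F_++b_-F_-$ that is free of $\zeta^{-\nu/2}$ is unique up to a factor, and has $b_+b_-\ne0$. At small $\zeta$, we write it as $F\simeq(C_+\zeta^{i\beta/2}+C_-\zeta^{-i\beta/2})\mathbf e$.

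For real $\omega$, the flux $\mathrm{Im}(F^\dagger F')$ does not depend on $x$. Its values on the rays $\arg\zeta=0$ and $\arg\zeta=\pi$ give, respectively,

$$\beta\left(|C_+|^2-|C_-|^2\right)=|b_+|^2,\qquad\beta\left(e^{-\pi\beta}|C_+|^2-e^{\pi\beta}|C_-|^2\right)=-|b_-|^2 .$$

Hence $1<|C_+/C_-|<e^{\pi\beta}$. Condition (22) becomes $\omega^{i\beta}C_+/C_-=e^{i\alpha_0}$. Its roots are

$$\omega^{(j)}=\omega^{(0)}e^{2\pi j/\beta},\qquad\arg\omega^{(0)}=\beta^{-1}\ln|C_+/C_-|\in(0,\pi). \tag{25}$$

*Step 3. The actual profile.*

In Eq. (17), set $\omega=\tilde\omega/\epsilon$ and $y=\epsilon\tilde y$, with $\epsilon=e^{-2\pi j/\beta}$. This rescaling preserves condition (22). By Eq. (9), the result differs from Eq. (23) by the terms $\epsilon\tilde y+O(\min\{1,(\epsilon\tilde y)^{2/3}\})$.

Consider the two-dimensional space of solutions admissible at the origin, and that of solutions decaying at infinity. By Levinson's theorem and the roughness of exponential dichotomies [16], both depend analytically on $\tilde\omega$ near $\omega^{(0)}$. They converge uniformly to their counterparts for Eq. (23) as $j\to\infty$.

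The limiting matching determinant has an isolated zero at $\omega^{(0)}$. Hurwitz's theorem then yields eigenvalues $\omega^{(j)}[1+o(1)]$ of Eq. (17) for all large $j$. Their imaginary parts tend to $+\infty$, which proves Result 1(b).

## V. Nonlinear stability

### A. The energy barrier

Let $m<M(A)$. As $Q_l$ is affine in $m$, Eq. (18) gives $Q\ge c\|\eta\|_X^2$ with some $c>0$. Taylor's formula applied to Eq. (4) yields

$$Q-C_1W\le E\le Q+C_1\Big(W+\int|\eta|^5d^2r\Big),\qquad W(\eta)\equiv\int u^2|\eta|^3d^2r. \tag{26}$$

The density $u^2$ belongs to $L^{5/4}(\mathbb R^2)$. The Sobolev and Rellich theorems thus imply that $W^{2/3}\le C_2\|\eta\|_X^2$, and that $W$ is weakly continuous on $X$. In particular, $W(\eta(t))$ is continuous along every solution.

Define $W_0$ by $C_1C_2W_0^{1/3}=c/2$. As long as $W\le W_0$, Eq. (26) gives

$$\tfrac c2\|\eta(t)\|_X^2\le E(\eta(t))\le E(\eta(0))\le C\|\eta(0)\|_X^2. \tag{27}$$

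For a sufficiently small input, this in turn implies $W\le W_0/2$. By continuity, $W$ never reaches $W_0$, and Eq. (27) holds at all times.

### B. Existence of global solutions

Let $\phi_0$ be $\phi$ smoothly cut off outside the unit disk. Fix a large radius $r_*$. Take increasing finite-dimensional complex spaces $X_n$ of test functions supported in $0<r<r_*$, whose union is dense among such functions. We approximate the input by an element of $\mathbb C\phi_0\oplus X_1$.

Write elements of $\mathbb C\phi_0\oplus X_n$ as $\Psi=b(\phi+\eta)$, where $b\in\mathbb C$, and define

$$E_n(\Psi)=E(\eta)+n\left(|b|^2-1\right)^2 .$$

This function is gauge invariant, and it is $C^2$ at $b\ne0$. The flow $i\dot\Psi=\frac12\nabla E_n$, with the $L^2$ gradient, conserves both $E_n$ and $N$. The argument leading to Eq. (27) bounds $\|\eta\|_X$ and gives $|b|^2=1+O(n^{-1/2})$. Hence the flow is global.

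For each $f\in X_j$ and all $n\ge j$, one has $\mathrm{Re}\langle i\dot\Psi,f\rangle=\frac12E'(\eta)[f/b]$. These derivatives are uniformly bounded. By the Arzelà-Ascoli theorem, a subsequence converges weakly in $\mathbb C\phi_0\oplus X$, for every $t$, to a weakly continuous limit with $|b|=1$.

Local compactness shows that $e^{it}\Psi$ then solves Eq. (2) in $0<r<r_*$ and conserves $N$. The energy inequality survives the limit because $E$ is weakly lower semicontinuous. Indeed, $Q$ is a nonnegative form, $W$ is weakly continuous, and $E-Q+C_1W$ has a nonnegative integrand, to which Fatou's lemma applies.

Finally, let $r_*\to\infty$, with the inputs converging in $X$, and repeat the compactness argument. The norm located beyond a smooth cutoff at radius $L$ changes at a rate $O(1/L)$, uniformly in $r_*$. Thus no norm is lost at infinity. This completes the proof of Result 2(a).

### C. Vortices above the critical charge

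If $m>M(A)$, there is a compactly supported $\eta$, in a channel $l\ge1$, with $Q(\eta)<0$. The perturbation $\epsilon\eta$ changes $N$ by $O(\epsilon^2)$. This change can be canceled by an axisymmetric perturbation of size $O(\epsilon^2)$. The resulting energy is $\epsilon^2Q(\eta)+O(\epsilon^3)<0$.

We introduce damping in the usual way [17], multiplying the right-hand side of the GPE, with the chemical-potential term included, by $1-i\gamma$, where $\gamma>0$. The BdG equations become

$$\partial_tF=-(i\sigma_3+\gamma)\mathcal HF,\qquad\mathcal H=y^{-1}(-\partial_x^2+\mathbf V).$$

At $U_0>U_{\rm lin}$, Eq. (21) shows that $\mathcal H$ is a semibounded self-adjoint operator in $L^2(y\,dx)$, with form domain given by Eq. (3). Its essential spectrum is $[1,\infty)$, so it has finitely many negative eigenvalues. Let $-\lambda_0$ be the one closest to zero. Then

$$dQ_l/dt=-2\gamma\|\mathcal HF\|^2\le2\gamma\lambda_0Q_l .$$

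Any input with $Q_l<0$ therefore grows at least as $e^{\gamma\lambda_0t}$. This proves Result 2(b).

## VI. The critical charge

### A. The GS and the unitary vortex

Since $L_\pm\ge4/9$, Eq. (5) gives $M>0$. This settles the case of the GS.

Let $m=1$ and $U_0>350/351$. For $l\ge2$, Eq. (13) gives $Q_l\ge(s-2l)\int|F|^2dx$, where $s-2l\ge l^2/10$.

For $l=1$, we use Eq. (20) with $\omega=0$, in which $Ad_-=-5/9$. Let $c_0>0$ be the smaller eigenvalue of $\mathbf V_0$. Equations (11) and (13) yield

$$Q_1\ge\int\left[c_0(1-\Theta)+\tfrac{13}{162}\Theta^2\right]|F|^2dx .$$

The bracket has a positive lower bound. Thus $Q_l\ge c\,l^2\int|F|^2dx$ for all $l\ge1$. The forms remain nonnegative if $m$ is slightly increased, so that $M(A)>1$.

### B. An explicit bound for all charges

Let $U>0$. Differentiation of the stationary equation gives $L_+(ku)=2(y+g)u$. The choice $\lambda=-(ku)'/(ku)$ therefore yields

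$$L_+\ge\frac{2(y+g)}k=\frac{2(U+k^2-z)}k .$$

Also, $L_+\ge V=k^2-z$. Equation (12) with $\Lambda=k+1$ and $D\le A$ gives $z\le k+U/(k+1)$. Adding the two lower bounds for $L_+$ with weights $2/3$ and $1/3$, we obtain

$$L_+\ge\frac U{k+1}+\frac{(k-1)(k+4)}3\ge\frac U{k+1}+\frac{(k+1)^2}3-\frac{13}9\ge\Big(\frac{3U}2\Big)^{2/3}-\frac{13}9. \tag{28}$$

The second step uses $k\ge2/3$, and the third is minimization over $k$.

Let $\Gamma$ be the larger of zero and the right-hand side of Eq. (28). Since $L_+\ge\Gamma$ and $L_-\ge4/9$, Eq. (5) gives

$$4M^2\ge\min_{l\ge1}\frac{(l^2+4/9)(l^2+\Gamma)}{l^2}\ge\Gamma+\frac{13}9\ge\Big(\frac{3U}2\Big)^{2/3}.$$

Hence $M\ge(3U/16)^{1/3}$, and $m<M$ whenever $U_0>m^2+(16/3)m^3$.

### C. The edge layer and the cubic law

Set $\delta=(2A)^{-1/3}$, $x=\frac12\ln A+\delta\xi$, and $G=\delta^2g$. Then

$$\delta^2(y-A)=V_\delta(\xi)\equiv\frac{e^{2\delta\xi}-1}{2\delta}\to\xi .$$

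The function $w_\delta=G^{1/3}$ obeys $w_{\xi\xi}-\frac43\delta w_\xi=(V_\delta+w^3)w$.

*Convergence of the profile.* For $A\ge1$, Eq. (12) with $\Lambda=A^{1/3}$ gives

$$D-y\le A/\Lambda+\Lambda^2+\tfrac49\le3A^{2/3}.$$

Thus $G\ge-V_\delta-C$.

Conversely, $z>0$ means that $S>y-A+g$. If $G$ were sufficiently large at a given $\xi$, this would imply $-G_\xi\ge G^{3/2}$ on the unit interval to the left of that point. Then $G$ would blow up within that interval. Hence $G$ is locally bounded, uniformly in $\delta$.

Along subsequences, $w_\delta$ therefore converges in $C^2_{\rm loc}$ to a positive, nonincreasing, log-concave solution of

$$w_{\xi\xi}=(\xi+w^3)w. \tag{29}$$

This solution decays at $\xi\to+\infty$. Log-concavity gives $\xi+w^3\le(w_\xi/w)^2$, which is bounded at $\xi\le0$. Thus $w^3=-\xi+O(1)$ at $\xi\to-\infty$. The comparison argument of Section III A shows that such a solution is unique.

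Define $\mathcal L_-=-\partial_\xi^2+\xi+w^3$, $\mathcal L_+=\mathcal L_-+3w^3$, and

$$v_c=\inf_{q>0,\,P,\,R}\frac{\mathcal L_+[P]+\mathcal L_-[R]+q^2\int(P^2+R^2)\,d\xi}{4q\int PR\,d\xi}, \tag{30}$$

with $P,R$ as in Eq. (5). This is the quartic counterpart of the surface Landau velocity of Ref. [13].

*Convergence of the critical charge.* Let $\mathcal L_\pm^\delta$ be $\delta^2L_\pm$ written in the variable $\xi$. Then $\delta M$ is given by Eq. (30), with $\mathcal L_\pm$ replaced by $\mathcal L_\pm^\delta$ and with $q=\delta l$. Fixed test functions show that $\limsup\delta M\le v_c$.

For the opposite inequality, take nearly optimal triples $(q,P,R)$ along a sequence $\delta\to0$. The quotient is at least $q/2$, so $q$ is bounded. Replace $(P,R)$ by $(q^{1/2}P,\,q^{-1/2}R)$ and normalize $\int PR\,d\xi=1$. Four times the quotient then equals

$$\mathcal L_+^\delta[P]+q^2\|P\|^2+q^{-2}\int u^2\left[(R/u)_\xi\right]^2d\xi+\|R\|^2. \tag{31}$$

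Each term is nonnegative, and hence bounded.

By Eq. (28), $\mathcal L_+^\delta\ge c>0$ for small $\delta$. Its potential is at least $V_\delta+4G\ge|V_\delta|-C$. Thus the functions $P$ are bounded in $H^1$ and have uniformly small tails. Along a subsequence, $P$ converges strongly in $L^2$, and $R$ converges weakly in $L^2$ and in $H^1_{\rm loc}$. The limits retain $\int PR\,d\xi=1$.

If $q\to0$, the third term in Eq. (31) forces the limit of $R$ to be a multiple of $w$. Since $w\notin L^2$, this limit vanishes, contradicting the normalization. Therefore $q$ has a positive limit.

Expression (31) is lower semicontinuous under this convergence, and the limiting pair can be approximated by compactly supported ones. Consequently, $\liminf\delta M\ge v_c$, which proves Eq. (7). The bound $v_c\ge(3/32)^{1/3}$ follows from Section VI B. This completes the proof of Result 3.

## VII. Conclusion

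The singular LHY vortices have two stability boundaries. The linear one, Eq. (6), is set by the core and grows as $m^2$. It is exact for every charge and lies below the previously reported criterion. The energetic one is set, at large $m$, by surface modes of the edge, and grows as $m^3$. Above it, the vortices are stable against arbitrary small finite-energy perturbations for unlimited time. For the unitary vortex the two boundaries coincide, at $U_0=350/351$.

Several questions remain. We have not treated the boundary points themselves, the residual cubic MF term, or a core of finite size. Uniqueness of the weak solutions is not asserted, although the stability estimate holds for all of them. Between the two boundaries, we have proved instability in the presence of damping, but have not determined the nonlinear conservative dynamics. Results for free-space vortices [18] suggest that negative-energy modes may cause slow radiative decay in that region.
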